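# Exact supersonic vibrational solitons in a monatomic chain and the limit on their velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.**

Localized vibrations moving along a monatomic chain with nearest-neighbour forces are studied without the continuum approximation. For convex bonds, their velocity $v$ and mean frequency $\Omega$ obey $v^2+\Omega^2/4\le M$, where $M$ is the largest bond stiffness reached. This excludes the small-amplitude supersonic vibrational solitons predicted earlier. The inequality is sharp. For every supersonic velocity, a dense set of frequencies, any cubic and quartic constants and any sufficiently large size, some convex polynomial potential carries an exact soliton with a hyperbolic-secant envelope and no radiation tail. When the vibration is locked in phase to the lattice, the soliton exists for an open set of potentials and velocities.

**Introduction**

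Anharmonicity allows a perfect lattice to hold vibrational energy in a small region. Such intrinsic localized modes (ILMs), or discrete breathers, were described in monatomic chains by Kosevich and Kovalev [1] and by Sievers and Takeno [2]. Hizhnyakov [3] applied the continuum equations of Ref. [1] to moving modes. He concluded that a wide, high-frequency mode can travel faster than sound, owing to the cubic anharmonicity.

On the discrete chain a moving mode normally radiates. Computed modes have extended wings [4], and simulations show losses that grow with velocity [5]. The exact small-amplitude wave packets of Iooss and James [6] are subsonic and sit on an oscillating tail. Tail-free packets have been computed for specially designed long-range forces [7]. Supersonic ones are known for repulsive second-neighbour forces [8,9]. For nearest neighbours, the classical supersonic solitary waves have strain of one sign [10], and Arioli and Koch [11] proved by computer the existence of a finite list of sign-changing waves. To our knowledge, no wide supersonic wave packet has been obtained for this chain.

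Here we determine which velocities and frequencies are possible. We first prove that

$$v^2+\Omega^2/4\le \max V'' ,\tag{1}$$

where $V$ is the bond potential. This adds the frequency to the energy-flux argument that limits the speed of small excitations (see Mizumachi [12]). It shows that the supersonic mode of Ref. [3] does not exist in the small-amplitude regime for which it was derived.

We then construct exact supersonic solitons of the predicted shape that come arbitrarily close to equality in Eq. (1). We start from a weakly nonlinear packet in a stiff chain and cancel its radiation by a small change of the force. We then lower the stiffness near zero strain, in finitely many steps, until the sound velocity is below that of the packet. Fitting a potential to a wave is an idea of Ref. [13], and treating resonances as solvability conditions goes back to Beale [14]. Finally, we show that packets locked in phase to the lattice need no fine tuning.

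**Equation of motion and limit on the velocity**

The displacements $u_n$ satisfy

$$\ddot u_n=F(r_{n+1})-F(r_n),\qquad r_n=u_n-u_{n-1},\qquad F=V'.\tag{2}$$

We take $V(0)=V'(0)=0$ and $V''(0)=1$, so that the sound velocity is 1 and the top phonon frequency is 2. In Ref. [3], $V=r^2/2+\lambda r^3/3+\mu r^4/4$.

A nonzero solution is *localized with velocity $v$* if $|r_n|+|\dot u_n|\le Ce^{-a|n-vt|}$ for $t\ge0$, with some $a>0$. No periodicity is required. Its mean frequency is defined by

$$\Omega^2=\limsup_{t\to\infty}\ \frac{\int_0^t\sum_n\ddot u_n^2\,dt'}{\int_0^t\sum_n\dot u_n^2\,dt'} .$$

Suppose that $0\le V''\le M$ on an interval containing 0 and all the strains. Write $F_n=F(r_n)$. Let $\mathcal K,\mathcal U,\mathcal P$ be the limiting time averages of $\sum\dot u_n^2$, $\sum 2V(r_n)$, $\sum F_n^2$, taken along a sequence of times that realizes the upper limit. The energy is $\mathcal E=(\mathcal K+\mathcal U)/2>0$.

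The displacements are bounded, since the strains are summable and the atoms at infinity are at rest. Averaging the derivative of $\sum u_n\dot u_n$ therefore gives

$$\mathcal K=\Big\langle\sum r_nF_n\Big\rangle .\tag{3}$$

Both $rF$ and $V$ are comparable to $r^2$ on the range of strains, so $\mathcal K,\mathcal U>0$. The bounds on $V''$ give $F^2\le MrF$ and $F^2\le2MV$. Hence $\mathcal P\le M\min(\mathcal K,\mathcal U)$.

For the site energies $e_n=(\dot u_n^2+V(r_n)+V(r_{n+1}))/2$ we have

$$\frac{d}{dt}\sum ne_n=-\sum\dot u_n\frac{F_n+F_{n+1}}2,\qquad \sum\Big(\frac{F_n+F_{n+1}}2\Big)^2=\sum F_n^2-\frac14\sum\ddot u_n^2 .$$

Localization gives $\sum ne_n=v\mathcal Et+O(1)$. By the Cauchy–Schwarz inequality,

$$v^2(\mathcal K+\mathcal U)^2/4+\Omega^2\mathcal K^2/4\le\mathcal K\mathcal P\le M\mathcal K\min(\mathcal K,\mathcal U).$$

Both $(\mathcal K+\mathcal U)^2/4$ and $\mathcal K^2$ are at least $\mathcal K\min(\mathcal K,\mathcal U)$. This proves the following.

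**Theorem 1.** *If $0\le V''\le M$ on an interval containing 0 and all strains of a localized solution, then $v^2+\Omega^2/4\le M$.*

At fixed $v$, the mode in Eq. (20) of Ref. [3] has a small amplitude $O(\varepsilon)$, so $M=1+O(\varepsilon)$. Its frequency at a fixed atom tends to $2/\sqrt{1+v^2}$. Theorem 1 then requires $v^4/(1+v^2)=O(\varepsilon)$. That formula can thus describe only slow motion. At finite $v$ its carrier varies on the lattice scale, where the continuum equations fail.

**Equation for the envelope wave in the moving frame**

Fix $v>1$ and $\omega>0$, and put

$$Q=\frac\omega v=2\tan\frac k2\quad(0<k<\pi),\qquad \theta=k-Q,\qquad W=v^2+\frac{\omega^2}4 .\tag{4}$$

Then $\omega=2\sqrt W\sin(k/2)$ and $v=\sqrt W\cos(k/2)$. These are the frequency and group velocity of a phonon in a chain of stiffness $W$. We assume that $\theta/2\pi$ is rational, with denominator $p$ in lowest terms. This holds for a dense set of $\omega$, because $\theta$ is strictly monotone in $\omega$.

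We seek $r_n(t)=R_n(\xi)$, with $\xi=n-vt$ and the index taken modulo $p$:

$$v^2R''=\Delta F(R),\qquad(\Delta f)_j(\xi)=f_{j+1}(\xi+1)-2f_j(\xi)+f_{j-1}(\xi-1).\tag{5}$$

An exponentially decaying solution gives a solution of Eq. (2), namely $u_n=-\sum_{n'>n}r_{n'}$. The sum of all strains is periodic in time and has zero second derivative, so it is constant. Thus $\dot u_n$ decays on both sides.

All profiles below are real and symmetric, $f_{-j}(-\xi)=f_j(\xi)$. We write $(f,g)=p^{-1}\sum_j\int f_jg_j\,d\xi$. For $a>0$, $X_a$ is the Hilbert space with norm $\|f\|^2=(e^{2a|\xi|}f,f)$.

Consider first the harmonic equation $v^2S''=\Delta(wS+g)$. In terms of the waves $e^{i\vartheta j+iq\xi}$, $\vartheta\in2\pi\mathbb Z/p$, it reads

$$\hat S=\Gamma\hat g,\qquad\Gamma=\frac1{m_\vartheta(q)-w},\qquad m_\vartheta(q)=\frac{v^2q^2}{4\sin^2((q+\vartheta)/2)} .$$

The poles of $\Gamma$ are called *resonances*. There are finitely many in any horizontal strip. The weight $a$ is *admissible* for $w$ if none lies on the line $\operatorname{Im}q=a$. Let $\gamma$ be the maximum of $|\Gamma|$ on that line.

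Define $Gg$ by inverting $\Gamma\hat g$ along $\operatorname{Im}q=a$ for $\xi>0$, and along $\operatorname{Im}q=-a$ for $\xi<0$. Plancherel's theorem and the bound $\Gamma=O(q^{-2})$ give

$$\|Gg\|\le\sqrt2\,\gamma\|g\|,\qquad\sup e^{a|\xi|}|Gg|\le C\|g\|,\tag{6}$$

and a weighted $H^2$ bound on each half-line. Let $\ell(g)=0$ denote the finitely many conditions that $\Gamma\hat g$ have no pole in $|\operatorname{Im}q|<a$. By the Paley–Wiener theorem, $S\in X_a$ solves the harmonic equation exactly when $S=Gg$ and $\ell(g)=0$.

We allow corrections $\psi$ to the force from a finite-dimensional space $\Psi$ of polynomials divisible by $r^4$, chosen below. Put $|\psi|_1=\max_{|r|\le3}|\psi'|$. The linearized equation, with a source $f$, is

$$v^2S''=\Delta\big(F'(R)S+\psi(R)+f\big).\tag{7}$$

With $w=F'(0)$ and $b=F'(R)-w$, it is equivalent to

$$S=Gg,\qquad(I-bG)g=f+\psi(R),\qquad\ell(g)=0.\tag{8}$$

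The operator $bG$ is compact, because $b$ vanishes at infinity.

A bounded solution $R\in X_a$ of Eq. (5) is *regular* if $a$ is admissible and Eq. (7) has a solution $(S,\psi)\in X_a\times\Psi$ for every $f\in X_a$. By the open mapping theorem and Eq. (6), there is then a linear choice $(Tf,\psi_f)$ of this solution with

$$\|Tf\|+\sup e^{a|\xi|}|Tf|+|\psi_f|_1\le L\|f\| .\tag{9}$$

An *obstruction* is a symmetric $Z$ with $e^{-a|\xi|}Z\in L^2$ that is orthogonal to every $f$ for which Eq. (7) is solvable with $\psi=0$. Taking $S=\Delta Y$ and $f=v^2Y''-F'(R)\Delta Y$ for test functions $Y$, we see that

$$v^2Z''=\Delta(F'(R)Z).\tag{10}$$

Every change of the force will be made with the next lemma.

**Lemma 1.** *Let $R\in X_a$, $|R|\le3/2$, satisfy $v^2R''=\Delta(F(R)+f_0)$, and let Eq. (7) have solutions obeying Eq. (9). Let $P\in C^1$ with $P(0)=0$. Suppose that for some $\rho>0$*

$$L\rho\le\tfrac12,\qquad\Big(2+\max_{|r|\le2}|F''|\Big)L^2\rho\le\tfrac18,\qquad\|f_0\|+\|P(R)\|\le\tfrac\rho8,$$

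*and that $\|P'(R+S)T\|\le3/4$ whenever $|S|\le L\rho$. Then there is $f$, with $\|f\|\le8(\|f_0\|+\|P(R)\|)$, such that $R+Tf$ solves Eq. (5) for the force $F+P+\psi_f$. This solution is regular if $a$ is still admissible.*

*Proof.* With $S=Tf$, it suffices to solve $f=\mathcal N(f)$, where

$$\mathcal N(f)=-f_0+[F(R+S)-F(R)-F'(R)S]+[\psi_f(R+S)-\psi_f(R)]+P(R+S).$$

On the ball $\|f\|\le\rho$ the derivative $\mathcal N'$ has norm at most $7/8$, and $\|\mathcal N(0)\|\le\rho/8$. The contraction principle gives $f$. The new linearized equation with source $f_1$ is solved by $(Tf_2,\psi_{f_2})$, where $f_2=(I-\mathcal N'(f))^{-1}f_1$. ∎

**Moving envelope wave in a stiff chain**

Take a small $\varepsilon>0$ and

$$F_0(r)=wr+\tfrac23W\varepsilon^2r^3,\qquad w=W(1-\varepsilon^2/4),\qquad a=\varepsilon/2 .$$

Put $X=\varepsilon\xi$, $\phi=\theta j+Q\xi$ and $E=e^{i\phi}$. On the lattice, $\phi=kn-\omega t$.

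*Resonances.* At $(\theta,Q)$ we have $m=W$, $(\log m)'=0$ and $(\log m)''=1/2$. Therefore

$$m_\theta(q)-w=\tfrac W4\big[(q-Q)^2+\varepsilon^2\big]+O(|q-Q|^3).\tag{11}$$

For $\varepsilon=0$, a multiple real resonance must satisfy $q=2\tan((q+\vartheta)/2)$. Then $m=v^2(1+q^2/4)$, which forces $(\vartheta,q)=\pm(\theta,Q)$. The other real resonances are thus simple. We denote them by $\pm(\vartheta_i,q_i)$, with $q_i>0$ and $1\le i\le J$.

For small $\varepsilon$ these remain real and move by $O(\varepsilon^2)$. They are the only resonances with $|\operatorname{Im}q|\le a$. None of them is a harmonic of $(\theta,Q)$, since

$$|\sin(lk/2)|<|l|\sin(k/2)\qquad(|l|\ge2).\tag{12}$$

*Approximate solution.* We use the standard multiple-scale expansion [15]. Set $R=\Delta Y$ and solve $v^2Y''=F_0(\Delta Y)$ in powers of $\varepsilon$, with

$$Y=\sum_{n\ge0}\varepsilon^n\sum_{l\ \rm odd}Y_{n,l}(X)E^l .$$

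Each inner sum is finite. The coefficients satisfy $Y_{n,-l}(X)=Y_{n,l}(-X)=\overline{Y_{n,l}(X)}$, and they and all their derivatives are $O(e^{-3|X|/4})$.

By Eq. (11), the leading coefficient $A$ of $E$ in $R$ obeys $A-A''=8|A|^2A$. We take $A=\frac12\operatorname{sech}X$. At order $\varepsilon^n$, Eq. (12) determines the coefficients $Y_{n,l}$ with $|l|\ge3$ algebraically. At order $\varepsilon^{n+2}$, for $n\ge1$, $Y_{n,1}$ is found by inverting

$$\mathcal LA=A-A''-2\operatorname{sech}^2X\,(2A+\bar A).$$

On real even functions this is $1-\partial_X^2-6\operatorname{sech}^2X$, whose only decaying zero mode is odd. On imaginary odd functions it is $1-\partial_X^2-2\operatorname{sech}^2X$, whose only decaying zero mode is even. So $\mathcal L$ is invertible in our symmetry class, with any weight $e^{\alpha|X|}$, $0\le\alpha<1$.

Truncation gives, for any $N$, a profile with

$$v^2R''=\Delta(F_0(R)+f_0),\qquad\|f_0\|+\sup|f_0|=O(\varepsilon^N),$$

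$$R=\operatorname{sech}X\cos\phi+O(\varepsilon e^{-3|X|/4}).\tag{13}$$

Equation (13) holds with all derivatives in $(X,\phi)$, and $R$ is even under $(X,\phi)\to(-X,-\phi)$. Constants below may depend on $N$, but powers of $\varepsilon$ do not.

*Linearized equation.* On the lines $\operatorname{Im}q=\pm a$, the symbol $\Gamma$ differs by $O(1/\varepsilon)$ from the sum of the terms $(4/W)[(q\mp Q)^2+\varepsilon^2]^{-1}$, placed in the sectors $\pm\theta$. Also,

$$b=2W\varepsilon^2\operatorname{sech}^2X\cos^2\phi+O(\varepsilon^3).\tag{14}$$

Hence $bG=\mathcal A\mathcal B+O(\varepsilon)$ in operator norm, where

$$\mathcal Bg=(1-\partial_X^2)^{-1}\,p^{-1}\sum_jg_j\bar E_j,\qquad\mathcal AA=2\operatorname{sech}^2X\,(E+\bar E)^2(AE+\bar A\bar E).$$

We measure $A$ by the norm $\|A\|+\|\partial_XA\|$, in which $\mathcal A$ and $\mathcal B$ are uniformly bounded.

The product $\mathcal B\mathcal A$ contains the term $(1-\partial_X^2)^{-1}2\operatorname{sech}^2X(2A+\bar A)$. Every other term either vanishes on summing over $j$ or has a factor $e^{ilQX/\varepsilon}$ with $l\neq0$. One integration by parts shows that such terms are $O(\varepsilon)$. Thus $I-\mathcal B\mathcal A=(1-\partial_X^2)^{-1}\mathcal L+O(\varepsilon)$ has a uniformly bounded inverse. So does $I-\mathcal A\mathcal B$, and therefore $U=(I-bG)^{-1}$ is uniformly bounded.

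The conditions $\ell_i(g)=0$ are orthogonality to $\cos(\vartheta_ij+q_i\xi)$, and $\|\ell_i\|=O(\varepsilon^{-1/2})$. By Eq. (8), the obstructions are spanned by the functions $Z_i$ defined by $(Z_i,f)=\ell_i(Uf)$.

Now $\ell_iU-\ell_i=\ell_ibGU$. Since no $(\vartheta_i,q_i)$ is a harmonic of $(\theta,Q)$, another integration by parts gives $\|\ell_i\mathcal A\|=O(\varepsilon^{1/2})$. Hence $\|\ell_iU-\ell_i\|=O(\varepsilon^{1/2})$. Equation (10) bounds the derivatives of $Z_i$ locally, so

$$Z_i\to\cos(\vartheta_ij+q_i\xi)\tag{15}$$

as $\varepsilon\to0$, with all derivatives on bounded intervals.

*Cancellation of the radiation.* Put $d=2\pi/(pQ)$. For each integer $s$ there is one index $j_s$ such that $\phi\in2\pi\mathbb Z$ at $(j,\xi)=(j_s,sd)$. The index $j_1$ is coprime to $p$. By Eq. (13) and the evenness of $R$, the highest maxima of $R$ are nondegenerate and lie near these points. Their heights are

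$$H_s=H_0-\tfrac12(\varepsilon sd)^2+O(\varepsilon^3)\tag{16}$$

for bounded $s$.

**Lemma 2.** *For small $\varepsilon$ and every $Z=\sum c_iZ_i$ with $|c|=1$, there is a smooth $\psi$ supported in $(1/2,3/2)$ with $|\psi|_1\le1$ and $|(Z,\psi(R))|\ge\varepsilon^{4J+7}$.*

*Proof.* Suppose this fails along a sequence $\varepsilon\to0$, on which we may assume that $c$ converges. Near the maximum $s\in\{0,1\}$, write $R=H_s-y^2$ and $Z\,d\xi=\zeta_s(y)\,dy$.

For $0\le\nu\le J$, choose $\sigma\in C_c^\infty(-1,1)$ with

$$\int y^{2n}\sigma(y^2)\,dy=\delta_{n\nu}\quad(n\le\nu),\qquad\int x^n\sigma(x)\,dx=0\quad(n<2J).$$

The second set of conditions is met by changing $\sigma$ on $x<0$. Take $\eta=\varepsilon^2$ and $\psi(r)=\sigma((H_s-r)/\eta^2)$. By assumption, $(Z,\psi(R))=O(\varepsilon^{4J+3})$.

Up to a fixed factor, the maxima $\pm s$ contribute

$$\eta^{2\nu+1}\big[\zeta_s^{(2\nu)}(0)/(2\nu)!+O(\eta)\big].$$

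For $s=1$ the flanks of the central maximum also contribute, through

$$\int\psi(r)\,\zeta_0\big(\sqrt{H_0-r}\big)(H_0-r)^{-1/2}\,dr .$$

By Eq. (16), the derivative of order $2J$ of the factor multiplying $\psi$ is $O(\varepsilon^{-1-4J})$. The vanishing moments then make this integral $O(\varepsilon^{4J+3})$. Since $\eta^{2J+1}=\varepsilon^{4J+2}$, we conclude that $\zeta_s^{(2\nu)}(0)\to0$.

In the limit, $y$ is an odd function of $\xi-sd$. So the even part of the limit of $Z_{j_s}$ about $\xi=sd$ vanishes to order $2J$. By Eq. (15) it is a sum of at most $J$ cosines, and the Vandermonde determinant gives, for each $q$,

$$\sum_{i:\,q_i=q}c_i\cos(\vartheta_ij_s+qsd)=0,\qquad s=0,1 .$$

If only one resonance has this $q$, its coefficient is zero. Otherwise there are exactly two, with $2q+\vartheta+\vartheta'\in2\pi\mathbb Z$, so that $q\in\pi\mathbb Q$. The case $s=0$ shows that their coefficients are opposite. If they are nonzero, the case $s=1$ gives

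$$\cos(\vartheta j_1+qd)=\cos(\vartheta'j_1+qd).$$

Since $j_1$ is coprime to $p$, this requires $qd\in\pi\mathbb Q$. Then $d$ is rational, so $Q$ and $k=Q+\theta$ lie in $\pi\mathbb Q$. But then $Q=2\tan(k/2)$ is a nonzero algebraic number, which contradicts the transcendence of $\pi$. Hence $c=0$, contrary to $|c|=1$. ∎

By Lemma 2 and convexity, the vectors $\big((Z_i,\psi(R))\big)_i$ with $|\psi|_1\le1$ fill an open ball of radius $\varepsilon^{4J+7}$. So there are $\psi_1,\dots,\psi_J$ with $(Z_i,\psi_{i'}(R))=\delta_{ii'}$ and $|\psi_i|_1\le2\varepsilon^{-4J-7}$. Approximate them in $|\cdot|_1$ by polynomials divisible by $r^4$, and let $\Psi$ be the span of these polynomials.

Given $f$, choose $\psi_f\in\Psi$ with $(Z_i,f+\psi_f(R))=0$ for all $i$, and set $Tf=GU(f+\psi_f(R))$. Equation (9) holds with $L=\varepsilon^{-N_1}$, where $N_1$ does not depend on $N$.

Take $N=2N_1+4$, $\rho=\varepsilon^{N-1}$ and $P=0$ in Lemma 1. We obtain an exact regular solution for a force $F_0+\psi$ with $|\psi|_1\le\varepsilon^3$. It differs from the approximate profile by at most $\varepsilon^3e^{-a|\xi|}$.

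**Account of the soft region at small strain**

The wave found so far is subsonic, since $F'(0)=w>v^2$. We now lower $F'(0)$ to 1. The essential point is that the size of each step depends on the harmonic chain only, and not on the bound $L$.

**Lemma 3.** *Let $F$ be real analytic. Let $R$ be a regular solution with $\sup|R|<3/2$ and no component identically zero, and let $0<h\le1/(2\gamma)$. For small $\delta$ there is a regular solution for the force*

$$F(r)-h\delta\tanh(r/\delta)+\psi(r),\qquad\psi\in\Psi .$$

*As $\delta\to0$, $\psi\to0$, and this solution tends to $R$ in $X_a$ and in the weighted maximum norm.*

*Proof.* The strains solve an analytic differential equation in $\ell^\infty$. They are therefore analytic in time, and $R\ne0$ almost everywhere.

For $P=-h\delta\tanh(r/\delta)$ and $|S|\le L\rho$, we have $|P'(R+S)|\le h\chi$, where

$$\chi=\sup_{|x|\le L\rho}\operatorname{sech}^2\big((R+x)/\delta\big)\le1 .$$

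The function $\chi$ tends to zero almost everywhere as $\delta,\rho\to0$.

By Eq. (8), $Tf=G(f+bTf+\psi_f(R))$, so $T-G$ is compact. Hence $\|\chi(T-G)\|\to0$, and

$$\|P'(R+S)T\|\le\sqrt2\,h\gamma+o(1)\le3/4$$

for small $\delta$ and $\rho$. At fixed $\rho$, $\|P(R)\|\to0$ as $\delta\to0$, by dominated convergence. Lemma 1 applies. The weight stays admissible because $|m-w|\ge1/\gamma$ on its line. ∎

On a closed interval of $w$ on which $a$ is admissible, $\gamma$ is bounded. Finitely many applications of Lemma 3 take us across such an interval. Two further facts deal with resonances that reach the line $\operatorname{Im}q=a$.

First, *a regular solution remains regular for any smaller admissible weight $a'$.* By Eq. (8), the sources in $X_{a'}$ for which Eq. (7) is solvable form the space $(I-bG)\ker\ell+\{\psi(R):\psi\in\Psi\}$. This space is closed, since $I-bG$ is Fredholm. It contains the dense subspace $X_a$, so it is all of $X_{a'}$.

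Second, *nonreal resonances move away from the real axis as $w$ decreases.* Put $z=q/2$, $y=\operatorname{Im}z>0$ and $\kappa=v/\sqrt w$. A resonance satisfies $\sin(z+\vartheta/2)=\pm\kappa z$. The imaginary part of this equation gives $\kappa\le\sinh y/y<\cosh y$. Therefore

$$\operatorname{Im}\frac{d\log m}{dz}=2\operatorname{Im}\Big[\frac1z-\cot\Big(z+\frac\vartheta2\Big)\Big]=\frac2{|z|^2}\Big(\frac{\sinh y\cosh y}{\kappa^2}-y\Big)>0 .$$

The resonance is thus simple, and $\operatorname{Im}(dz/dw)<0$.

Now decrease $w$, and suppose that $a$ first ceases to be admissible at $w_*\ge1$. Choose $a'<a$, as close to $a$ as we wish, so that at $w_*$ no resonance has $a'\le\operatorname{Im}q<a$. Stop slightly above $w_*$. There the approaching resonances lie between the two lines, and we replace $a$ by $a'$.

This strictly reduces the number of resonances in the strip. By the argument principle, that number is constant between replacements. So only finitely many replacements occur, and we reach $w=1$ with $a>\varepsilon/4$.

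The resulting force is

$$F(r)=W(1-\varepsilon^2/4)r+\tfrac23W\varepsilon^2r^3-\sum_ih_i\delta_i\tanh(r/\delta_i)+\psi(r),\tag{17}$$

with a finite sum, $F'(0)=1$ and $|\psi|_1\le2\varepsilon^3$. The changes in $R$ and in $F(R)$ during these steps can be made as small as we wish.

**Account of cubic and quartic anharmonicity**

Let $\lambda$ and $\mu$ be arbitrary. By the Stone–Weierstrass theorem, $F'$ can be approximated uniformly on $[-3,3]$ by polynomials of the form $1+2\lambda r+3\mu r^2+O(r^3)$.

Add $(2r/5)^{2n+1}$, with $n$ large, to the corresponding polynomial force. This term is negligible on $[-2,2]$ and is increasing. For $|r|\ge3$ its derivative dominates that of the polynomial and of every $\psi\in\Psi$ with $|\psi|_1\le1$. Lemma 1 gives an exact solution for the resulting force, after a further small correction from $\Psi$.

To find $\Omega$, note that $F(R)=W\operatorname{sech}X\cos\phi$ up to a relative error $O(\varepsilon)$ in $L^2$. Equations (2) and (3) then give $\Omega^2=4W\sin^2(k/2)+O(\varepsilon)=\omega^2+O(\varepsilon)$. The bounds on the stiffness follow from Eq. (17). We have proved the main result.

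**Theorem 2.** *Let $v>1$ and $\omega>0$ be such that $\theta/2\pi$ in Eq. (4) is rational, with denominator $p$. Let $\lambda,\mu$ be real. For every sufficiently small $\varepsilon>0$ there is a polynomial potential*

$$V=\tfrac12r^2+\tfrac13\lambda r^3+\tfrac14\mu r^4+O(r^5),$$

*with $V''\ge1-\varepsilon$ everywhere and $V''\le(v^2+\omega^2/4)(1+8\varepsilon^2)$ for $|r|\le2$, for which Eq. (2) has an exact localized solution with velocity $v$. It satisfies $r_{n+p}(t+p/v)=r_n(t)$, $\Omega=\omega+O(\varepsilon)$ and*

$$\left|r_n(t)-\frac{\cos(kn-\omega t)}{\cosh\varepsilon(n-vt)}\right|\le C\varepsilon\,e^{-\varepsilon|n-vt|/4}\tag{18}$$

*for all $n$ and $t$. The constant $C$ depends only on $v$ and $\omega$.*

Any other amplitude is obtained by rescaling the strain.

Theorems 1 and 2 together describe the supersonic region. Consider all chains with $0\le V''\le M$ on the range of strains, where $M>1$. The pairs $(v,\Omega)$ of their supersonic localized excitations lie in the region $v>1$, $v^2+\Omega^2/4\le M$, and are dense in it. For example, supersonic motion at a frequency above the phonon band requires the stiffness to more than double. Any factor above two suffices for a suitable potential.

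**Envelope wave locked to the lattice**

Let $p=1$. This means $\tan(Q/2)=Q/2$, so that $\omega/v\approx8.99,\ 15.45,\dots$ The final chain then has no real resonance, since $m_0(q)\ge v^2>1$ for real $q$. We show that the corrections $\psi$ can be dispensed with.

Let $\xi_s$ be the position of the maximum of height $H_s$. Equation (16) remains valid for the exact solutions, and the maxima remain nondegenerate, because by Eq. (5) these solutions are within $O(\varepsilon^3)$ of the approximate profile in $C^2$. We first establish the following property.

(H) *No nonzero obstruction vanishes at all of $\xi_0,\dots,\xi_{J-1}$.*

The exact solution in the stiff chain satisfies Eq. (14), so Eq. (15) holds for it locally uniformly. Thus (H) holds for small $\varepsilon$ if the matrix $\cos(sq_id)$ is invertible, that is, if the numbers $\cos(q_id)$ are distinct.

We have $q_i<Q$. Indeed, $\log m_0$ is strictly convex between the two poles surrounding $Q$, and $m_0\ge v^2q^2/4>W$ beyond the upper one. Since $d=2\pi/Q$, two equal cosines would require $q_i+q_{i'}=Q$. But $|\sin(q/2)|=vq/(2\sqrt W)$ at all three points, which contradicts the strict subadditivity of $|\sin|$. So (H) holds in the stiff chain.

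Lowering the weight only removes obstructions, so it preserves (H). Next consider changes of the force made with Lemma 1, with solutions $R_n\to R$ in $C^2$, such that $D_n=F_n'(R_n)-F'(R)$ tends to zero boundedly and almost everywhere. This includes Lemma 3 as $\delta\to0$. Suppose that normalized obstructions $Z_n$ of the new solutions violate (H). Equation (7) gives

$$(Z_n,f-D_nTf)=-(Z_n,\psi_f(R)),\qquad\|D_nT\|\le7/8 .$$

Since $\Psi$ is finite-dimensional, a weak limit $Z$ of the $Z_n$ is nonzero. Since $D_n\to0$, it is an obstruction for $R$. By Eq. (10) the convergence is locally uniform, so $Z$ violates (H) for $R$. This contradiction shows that (H) survives all the steps leading to Eq. (17).

For the force (17) and small $\varepsilon$, the strip contains no resonance. So $\ell$ is absent, $G$ is symmetric, and $I-bG$ has index zero. Suppose that the homogeneous linearized equation has a nonzero solution $S_0=GbS_0$ in $X_a$. Then $(S_0,g-bGg)=0$ for all $g$, so $S_0$ is an obstruction. By (H), $S_0(\xi_s)\ne0$ for some $s$.

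Take $P=\eta^2\sigma((r-H_s)/\eta^2)$, where now $\sigma\in C_c^\infty$ satisfies $\int\sigma'(-y^2)\,dy\ne0$. As $\eta\to0$,

$$\|P(R)\|=O(\eta^{5/2}),\qquad(S_0,P'(R)S_0)=c_0\eta+o(\eta),\qquad c_0\ne0 .$$

The flanks of the higher maxima contribute only $O(\eta^2)$ to the second expression. Fix a small $\eta$ and apply Lemma 1 to $\tau P$. For small $\tau$ the stiffness $F'(R)$ changes by $D_\tau=\tau[P'(R)+O(\eta^{5/2})]$, uniformly in $\xi$.

If the dimension of the kernel did not drop along a sequence $\tau\to0$, there would be kernel elements $S_\tau\to S_0$. They would satisfy $(S_0,D_\tau S_\tau)=0$, because $S_0$ is an obstruction. Dividing by $\tau$ gives $c_0\eta+o(\eta)=0$, which is false.

So the dimension drops, and (H) persists. After finitely many repetitions $I-bG$ is invertible. It stays invertible under the polynomial approximation of the preceding section, and Lemma 1 then applies with $\Psi=\{0\}$. A change of velocity from $v$ to $v'$ is equivalent to multiplying $F$ by $v^2/v'^2$. This gives the last result.

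**Theorem 3.** *If $p=1$, the potential $V$ in Theorem 2 can be chosen so that the soliton persists without tuning. For every velocity near $v$, and every potential with zero force at $r=0$ that is close enough to $V$ in $C^2[-2,2]$, Eq. (5) has an exponentially localized solution close to the one in Eq. (18).*

Supersonic vibrational solitons of large size therefore do exist in monatomic chains, but not by the mechanism proposed in Ref. [3]. The constants $\lambda$ and $\mu$ do not decide their existence. What is required is that the bonds become stiff enough for the packet to be subsonic in its own core.

The potentials obtained here depend on $v$, $\omega$ and $\varepsilon$, and they stiffen at strains far below the soliton amplitude. We have not proved existence at large amplitude for the purely cubic–quartic chain, nor have we studied stability. For that chain, and for other convex nearest-neighbour models such as those of polymers, Eq. (1) gives a necessary condition for fast transport of vibrational energy.
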